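# A maximum principle proof that degenerate singularities of three-dimensional Ricci flow have steady soliton limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding proved that a degenerate singularity of the Ricci flow on a closed 3-manifold has a steady gradient soliton as a blow-up limit. We give a short proof based on one function, the ratio of the least Ricci eigenvalue to the scalar curvature. By the Poincaré–Hopf theorem, this ratio is at least 1/4 somewhere in every cap of a singularity model. Under a Type I bound, the maximum principle spreads a positive lower bound over arbitrarily large balls. This is impossible, because the ratio tends to zero along necks. The argument uses no reduced distance, no asymptotic soliton and no classification of shrinking solitons.

## 1. Introduction

Throughout, $(M,g(t))$, $0\le t<T<\infty$, is a Ricci flow on a closed connected 3-manifold that becomes singular at time $T$. A *blow-up limit* is a smooth pointed limit of flows
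$$\big(M,\;Q_i\,g(t_i+t/Q_i),\;x_i\big),\qquad Q_i=R(x_i,t_i)\to\infty. \tag{1}$$
Necessarily $t_i\to T$. A flow is *round* if it is a shrinking spherical space form. It is *cylindrical* if it is the shrinking round $S^2\times\mathbb R$ or a $\mathbb Z_2$ quotient of it.

We call the singularity *degenerate* if some blow-up limit is neither round nor cylindrical. This covers Ding's definition [D]. He sorts Perelman's canonical neighborhoods into four mutually exclusive classes: round, cylindrical, compact non-round, and caps. He then requires a sequence (1) whose neighborhoods are caps. Such a sequence subconverges, by (F1) below. Its limit is neither round nor cylindrical, since otherwise the neighborhoods would eventually lie in one of the first two classes. See also the remark after Lemma 3.

**Theorem 1** (Ding). *A degenerate singularity is of Type II, that is, $\sup_{M\times[0,T)}(T-t)R=\infty$. Moreover, some blow-up limit is a complete steady gradient soliton on $\mathbb R^3$ with positive sectional curvature.*

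A *$\kappa$-solution* is a complete nonflat three-dimensional Ricci flow on $(-\infty,0]$ that has bounded nonnegative sectional curvature and is $\kappa$-noncollapsed at all scales. Its scalar curvature is positive. Theorem 1 follows by routine arguments from the next statement, which holds all the difficulty.

**Theorem 2** (Zhang, Hallgren). *No noncompact $\kappa$-solution with positive sectional curvature satisfies $R\le A/|t|$ for a constant $A$ and all $t<0$.*

### Previous proofs

- Ding [D] uses the reduced volume to exclude forward Type I singularities of such solutions. He then analyzes the high-curvature region of $M$ in order to take limits forward in time. Cao, Chow and Zhang [CCZ] shortened the first step for solutions that are Type I in both time directions, using shrinking soliton limits at both ends.
- Zhang [Z] and Hallgren [Hal] proved Theorem 2 independently. Both use reduced distance estimates, Perelman's asymptotic soliton and the classification of three-dimensional shrinking solitons. Zhang adds the Kleiner–Lott neck stability theorem. Hallgren adds a three-case analysis of the position and scale of the cap.
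- Lynch and Royo Abrego [LR] proved Theorem 2 in all dimensions, by the most direct earlier route known to me. They take an asymptotic shrinking soliton by a theorem of Naber and split it by a theorem of Munteanu and Wang. They then transfer the splitting to the solution through its asymptotic cone.
- Both theorems also follow from Brendle's classification of noncompact $\kappa$-solutions [B], a much deeper result.

### What is new

The contribution is the proof of Theorem 2. The proofs of it listed above all produce a shrinking soliton from a monotonicity formula, invoke a structure theorem for such solitons, and carry the information back to the flow. We replace these three steps by a vector field argument (Lemma 3) and a scalar maximum principle (Lemma 4).

In particular, we do not use Perelman's theorem that there is no noncompact $\kappa$-noncollapsed three-dimensional shrinking soliton of bounded positive curvature [P2, Lemma 1.2]. That theorem is a special case of Theorem 2, so it is reproved along the way.

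Several ingredients are borrowed. The algebra in Lemma 4 is Hamilton's proof that Ricci pinching is preserved [H1, §9]. The distance estimate is due to Hamilton [H4, §17] and Perelman [P1, 8.3], and it is used under a Type I bound in [Z, Hal, LR]. Other pinching estimates are localized with distance functions in [CXZ]. The idea of comparing very early caps with distant necks appears in [D, Z].

## 2. Standard facts

Facts (F1)–(F4) are the basic theory behind canonical neighborhoods, and hence behind the definition of a degenerate singularity. They rest on Perelman's no local collapsing theorem and the classification of two-dimensional $\kappa$-solutions. They do not need [P2, Lemma 1.2], because we allow constants to depend on $\kappa$. Detailed proofs are in [KL].

**(F1)** Every sequence (1) subconverges to a $\kappa$-solution, for some $\kappa>0$ [P1, 11.7 and 12.1]. See [CL, Corollary 1] for this formulation.

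**(F2)** For fixed $\kappa$, the pointed $\kappa$-solutions with $R(p,0)=1$ are sequentially compact under smooth pointed convergence [P1, 11.7], [KL, Theorem 46.1]. By scaling, every $\kappa$-solution therefore satisfies $|\nabla R|\le \eta(\kappa) R^{3/2}$.

**(F3)** A $\kappa$-solution is either cylindrical or has positive sectional curvature at all points and times. This follows from Hamilton's strong maximum principle [H2] and [P1, 11.3].

**(F4)** A noncompact $\kappa$-solution with positive sectional curvature is diffeomorphic to $\mathbb R^3$ [GM]. For each time and each $\varepsilon>0$, every point outside some compact set is the center of an $\varepsilon$-neck [P1, 11.8].

Here an *$\varepsilon$-neck* centered at $x$ is a region which, after scaling by $R(x)$, is $\varepsilon$-close to the cylinder $S^2\times(-\varepsilon^{-1},\varepsilon^{-1})$ of scalar curvature 1, with $x$ on the *central sphere* $S^2\times\{0\}$. We need only $C^2$ closeness.

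We also use two theorems of Hamilton, as Ding does.

**(F5)** If $g(t)$ has positive Ricci curvature on $M$ at some time, then $|\mathrm{Ric}-\frac13Rg|\le CR^{1-\theta}$ from then on, for some $C,\theta>0$ [H1, §10]. Hence every blow-up limit is round.

**(F6)** Suppose a complete simply connected Ricci flow is defined for all $t\in\mathbb R$ and has uniformly bounded, positive curvature operator. If its scalar curvature attains its space-time maximum, then it is a steady gradient soliton [H3].

## 3. Two lemmas

Let $a\le b\le c$ be the eigenvalues of the Ricci tensor, with orthonormal eigenvectors $e_1,e_2,e_3$. In dimension three the sectional curvatures satisfy
$$2K_{12}=a+b-c,\qquad 2K_{13}=a-b+c. \tag{2}$$
Where $R>0$, define the continuous, scale-invariant function
$$w=\frac aR .$$
It vanishes on a cylinder and is positive wherever the sectional curvature is positive.

**Lemma 3.** *There is $\varepsilon_0>0$ with the following property. Let $\Omega$ be a smooth closed 3-ball in a Riemannian 3-manifold, bounded by the central sphere of an $\varepsilon_0$-neck. Then $a=b$ at some point of $\Omega$. If the sectional curvature is nonnegative and $R>0$ there, then $w\ge\frac14$ at that point.*

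*Proof.* On the cylinder, $a$ is a simple eigenvalue and its eigenline is the axis. So for small $\varepsilon_0$, the eigenvalue $a$ is simple along $\partial\Omega$ and its eigenline is transverse to $\partial\Omega$.

Suppose $a<b$ throughout $\Omega$. The eigenlines then form a smooth line field. Since $\Omega$ is simply connected, this field is spanned by a unit vector field. After a possible change of sign, the vector field points outward along the connected boundary. It has no zeros, which contradicts the Poincaré–Hopf theorem because $\chi(\Omega)=1$.

Finally, if $a=b$ and $K_{12}\ge0$, then (2) gives $c\le 2a$, so $R\le4a$. ∎

*Remark.* Lemma 3 also verifies our hypothesis without any convention about mutually exclusive classes. Suppose that, in (1), a ball bounded by the central sphere of a sufficiently fine neck lies within bounded rescaled distance of $x_i$. The neck prevents the limit from being round, and the point with $a=b$ prevents it from being cylindrical.

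Write $d_t$ and $B_t$ for the distance and the balls of $g(t)$.

**Lemma 4.** *For every $A>0$ there is $\Lambda>0$ with the following property. Let $(X,g(t))$ be a $\kappa$-solution with*
$$R\le A/|t|\quad\text{and}\quad|\nabla R|\le AR^{3/2}\qquad\text{for }-1\le t<0 .$$
*If $w(\cdot,-1)\ge\delta>0$ on $B_{-1}(p,\Lambda)$, then $w(\cdot,0)\ge\delta/\Lambda$ on $B_0(p,1)$.*

*Proof.* Put
$$L=\partial_t-\Delta-2\langle\nabla\log R,\nabla\,\cdot\,\rangle,\qquad \rho(x,t)=\sqrt{1+d_t(p,x)^2},\qquad C=6+(6+2A)\sqrt A .$$
We claim that on $X\times(-1,0)$,
$$Lw\ge0\qquad\text{and}\qquad L\rho>-C/\sqrt{|t|}. \tag{3}$$
These inequalities are meant in the barrier sense. That is, near each point $(x_0,t_0)$ there is a smooth function that lies above the given one, agrees with it at $(x_0,t_0)$, and satisfies the inequality there. The lemma will follow because $1/\sqrt{|t|}$ is integrable.

*Step 1: the inequality for $w$.* Extend $e_1$ from $(x_0,t_0)$ to a vector field $V$, first by parallel transport along radial $g(t_0)$-geodesics and then in time by $\partial_tV=\mathrm{Ric}(V)$. Then $|V|\equiv1$, and $\nabla V=0$ and $\Delta V=0$ at $(x_0,t_0)$. With $u=\mathrm{Ric}(V,V)$, the function $u/R$ is an upper barrier for $w$.

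The equation $(\partial_t-\Delta)R_{ij}=2R_{ikjl}R_{kl}-2R_{ik}R_{kj}$ and (2) give, at $(x_0,t_0)$,
$$(\partial_t-\Delta)u=2K_{12}\,b+2K_{13}\,c=a(b+c)+(b-c)^2 .$$
Also $(\partial_t-\Delta)R=2(a^2+b^2+c^2)$. Therefore
$$
\begin{aligned}
R^2L(u/R)&=R\,(\partial_t-\Delta)u-u\,(\partial_t-\Delta)R\\
&=a^2(b+c-2a)+(b+c)(b-c)^2\;\ge\;0 .
\end{aligned}
$$

*Step 2: the inequality for $\rho$.* If $x_0=p$, then $\rho$ is smooth nearby and $L\rho=-3$ at $(x_0,t_0)$, which suffices. Otherwise let $\gamma:[0,\ell]\to X$ be a minimizing unit-speed $g(t_0)$-geodesic from $p$ to $x_0$. Set $k=\sqrt{A/|t_0|}$. At time $t_0$ we have $0\le\mathrm{Ric}\le k^2g$ and $|\nabla\log R|\le Ak$.

Let $f(s)=\min\{1,ks,k(\ell-s)\}$. The second variation formula gives $\int f^2\,\mathrm{Ric}(\gamma',\gamma')\le2\int f'^2$. Since $f=1$ outside a set of length at most $2/k$,
$$\int_0^\ell\mathrm{Ric}(\gamma',\gamma')\,ds\le\int_0^\ell\big(2f'^2+k^2(1-f^2)\big)\,ds\le6k .$$

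Following Calabi's trick, define
$$\tilde d(x,t)=\operatorname{length}_{g(t)}\big(\gamma|_{[0,\ell/2]}\big)+d_t\big(\gamma(\ell/2),x\big).$$
This is an upper barrier for $d_t(p,x)$. It is smooth near $(x_0,t_0)$ because $x_0$ is not a cut point of $\gamma(\ell/2)$. At $(x_0,t_0)$, Laplacian comparison and the first variation formula give
$$|\nabla\tilde d|=1,\qquad\Delta\tilde d\le4/\ell,\qquad\partial_t\tilde d=-\int_0^\ell\mathrm{Ric}(\gamma',\gamma')\,ds\ge-6k .$$
So $\tilde\rho=(1+\tilde d^{\,2})^{1/2}$ satisfies $|\nabla\tilde\rho|\le1$, $\Delta\tilde\rho\le5$ and $\partial_t\tilde\rho\ge-6k$ there. Hence
$$L\tilde\rho\ge-6k-5-2Ak>-C/\sqrt{|t_0|},$$
and (3) is proved.

*Step 3: the maximum principle.* Let $\Lambda=2C+3$, $\sigma=\delta/\Lambda$, and
$$F=w+\sigma\big(\rho-2C\sqrt{|t|}\big).$$
By (3), $LF>0$ in the barrier sense. Since $w\ge0$ and $d_t\ge d_0$, the function $F$ tends to infinity at spatial infinity, uniformly in $t$. So for each $t_1\in(-1,0)$ it attains a minimum on $X\times[-1,t_1]$.

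At a minimum point with $t>-1$, every upper barrier $\tilde F$ would satisfy $\partial_t\tilde F\le0$, $\nabla\tilde F=0$ and $\Delta\tilde F\ge0$. This gives $L\tilde F\le0$, which is impossible. So the minimum occurs at $t=-1$.

At $t=-1$ we have $w\ge\sigma\Lambda$ inside $B_{-1}(p,\Lambda)$ and $\rho\ge\Lambda$ outside it. Thus $F\ge\sigma(\Lambda-2C)=3\sigma$ at that time, and hence for all $t\in[-1,0)$. Letting $t\to0$ gives
$$w(\cdot,0)\ge\sigma(3-\rho)\ge\sigma\qquad\text{on }B_0(p,1).\qquad∎$$

## 4. Proof of Theorem 2

Suppose $(X,g(t))$ is such a solution. By (F2) we may enlarge $A$ so that also $|\nabla R|\le AR^{3/2}$. Let $\Lambda$ be given by Lemma 4.

By (F4), every time slice contains an $\varepsilon_0$-neck. Its central sphere bounds a ball in $X\cong\mathbb R^3$, by Alexander's theorem. So for each $j\in\mathbb N$, Lemma 3 gives a point $p_j$ with $w(p_j,-j)\ge\frac14$. Put $Q_j=R(p_j,-j)\le A/j$.

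By (F2), a subsequence of $(X,Q_j\,g(-j+t/Q_j),p_j)$ converges to a $\kappa$-solution with $w\ge\frac14$ at its base point. The limit is not cylindrical, so by (F3) it has $w>0$ everywhere. In particular, $w$ has a positive lower bound on each compact subset of the limit. Hence there is $\delta>0$ such that, for all large $j$ in the subsequence,
$$w(\cdot,-j)\ge\delta\quad\text{on}\quad B_{-j}\big(p_j,\Lambda\sqrt{A/Q_j}\big)\supset B_{-j}\big(p_j,\Lambda\sqrt j\big).$$

The flow $j^{-1}g(jt)$ satisfies the hypotheses of Lemma 4 with the same $A$. Applying the lemma and scaling back, we get
$$w(\cdot,0)\ge\delta/\Lambda\quad\text{on}\quad B_0(p_j,\sqrt j).$$
Since $(X,g(0))$ is complete and noncompact, these balls have arbitrarily large diameter. So the set $\{w(\cdot,0)\ge\delta/\Lambda\}$ is unbounded. But (F4) implies that $w(x,0)\to0$ as $x\to\infty$. This is a contradiction. ∎

## 5. Proof of Theorem 1

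**The singularity is of Type II.** Take a sequence (1) whose limit $X$ is neither round nor cylindrical. By (F1) and (F3), $X$ is a $\kappa$-solution with positive sectional curvature. If $X$ were compact, then $g(t_i)$ would have positive curvature on all of $M$ for large $i$, and $X$ would be round by (F5). So $X$ is noncompact.

Suppose $(T-t)R\le A$ on $M\times[0,T)$. At any time $t<0$, the scalar curvature of the rescaled flows (1) is then at most
$$\frac{A}{Q_i(T-t_i)+|t|}\le\frac A{|t|}.$$
This bound passes to $X$ and contradicts Theorem 2.

**There is a steady soliton limit.** We use Hamilton's choice of points [H4, §16]. Take $T_i\uparrow T$, and choose new points $(x_i,t_i)$ maximizing $(T_i-t)R(x,t)$ on $M\times[0,T_i]$. Put $Q_i=R(x_i,t_i)$ and $\omega_i=(T_i-t_i)Q_i$. Since the singularity is of Type II, $\omega_i\to\infty$. Hence $Q_i\to\infty$ and $t_i\to T$.

By maximality, the scalar curvatures $R_i$ of the rescaled flows (1) satisfy
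$$R_i(x_i,0)=1,\qquad R_i(\cdot,t)\le\frac{\omega_i}{\omega_i-t}\quad\text{for }-Q_it_i\le t<\omega_i .$$
The Hamilton–Ivey estimate [H4, §24] turns this into a bound on the full curvature tensor and makes any limit nonnegatively curved. By no local collapsing [P1, §4] and Hamilton's compactness theorem [H5], a subsequence converges to a complete flow $Y$ defined for all $t\in\mathbb R$. It is $\kappa$-noncollapsed at all scales and has $R\le1$, with equality at the base point at time $0$.

Up to a time shift, the restriction of $Y$ to $(-\infty,\tau]$ is a $\kappa$-solution for every $\tau>0$. It is not cylindrical, since the scalar curvature of a cylinder strictly increases in time. By (F3), $Y$ has positive sectional curvature, which in dimension three means positive curvature operator.

Finally, $Y$ is noncompact, because a closed flow with positive scalar curvature has finite lifetime. So $Y\cong\mathbb R^3$ by (F4), and $Y$ is a steady gradient soliton by (F6). ∎
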